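\documentclass[11pt]{article}
\usepackage[total={7in, 8in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\dist{\operatorname{dist}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\T{\mathbb{T}}
\newcommand\Hd{\mathcal{H}_d^*}

\title{Decay, local limits and stability for convolution powers of\\ arbitrary finitely supported functions on $\mathbb{Z}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\phi:\Z^d\to\C$ be finitely supported, or exponentially decaying, with $\sup|\hat\phi|=1$. E. Randles and L. Saloff-Coste obtained sup-norm estimates, a local limit theorem and stability for the convolution powers $\phi^{(n)}$ when the maxima of $|\hat\phi|$ are of positive homogeneous type. We make no assumption on the maxima. We prove that $\|\phi^{(n)}\|_\infty\asymp n^{-\mu}(\log n)^\nu$ with $\mu$ rational and $\nu$ an integer, that a two-sided estimate of the same form holds in every $\ell^p$, and that a uniform local limit theorem always holds if nonlinear scaling variables are allowed. We also find a necessary and sufficient condition for $\sup_n\|\phi^{(n)}\|_1<\infty$, which extends V. Thom\'ee's 1965 theorem to all dimensions, and we identify the attractors of every $\phi$ which satisfies it.
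\end{abstract}

\section{Introduction}

For $\phi\in\ell^1(\Z^d)$, let $\phi^{(n)}$ be the $n$-fold convolution of $\phi$ with itself and put $\hat\phi(\xi)=\sum_x\phi(x)e^{ix\cdot\xi}$. With $\T^d=\R^d/2\pi\Z^d$,
\[
\phi^{(n)}(x)=\frac1{(2\pi)^d}\int_{\T^d}\hat\phi(\xi)^ne^{-ix\cdot\xi}\,d\xi .
\]
We work in the class $\Hd$ of those $\phi$ for which $\hat\phi$ is real analytic and $\sup|\hat\phi|=1$. It contains a multiple of every non-zero finitely supported function. This article concerns three of the questions raised by Randles and Saloff-Coste in \cite{RSC17}:
\begin{enumerate}[(i)]
\item At what rate does $\|\phi^{(n)}\|_\infty$ decay?
\item Does $\phi^{(n)}$ obey a local limit theorem?
\item Which $\phi$ are \emph{stable}, that is, satisfy $\sup_n\|\phi^{(n)}\|_1<\infty$?
\end{enumerate}

\noindent For finitely supported functions on $\Z$ the answers are known. Thom\'ee \cite{Th} characterized stability, and Questions (i) and (ii) were settled in \cite{RSC15}, following \cite{DSC}. In particular, $\|\phi^{(n)}\|_\infty\asymp n^{-1/m}$ for an integer $m\geq2$ unless the support is a single point.

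To describe what is known on $\Z^d$, set $\Omega(\phi)=\{\xi\in\T^d:|\hat\phi(\xi)|=1\}$ and, for $\xi_0\in\Omega(\phi)$ and small $\xi$,
\[
\Gamma_{\xi_0}(\xi)=\log\big(\hat\phi(\xi_0+\xi)/\hat\phi(\xi_0)\big).
\]
A complex polynomial $P$ on a subspace $U\subseteq\R^d$ is \emph{positive homogeneous} if $R=\Re P$ is positive off the origin and $P(t^E\xi)=tP(\xi)$, $t>0$, for an endomorphism $E$ of $U$ with real spectrum. By \cite[Proposition 2.2]{RSC17}, $E$ is then diagonalizable with eigenvalues of the form $1/(2m)$, $m\in\N_+$. The associated attractor is
\[
H_P^t(x)=\frac1{(2\pi)^{\dim U}}\int_Ue^{-tP(\xi)}e^{-ix\cdot\xi}\,d\xi,\qquad x\in\R^d.
\]
The point $\xi_0$ is of \emph{positive homogeneous type} if $\Gamma_{\xi_0}(\xi)=i\alpha\cdot\xi-P(\xi)+o(R(\xi))$, where $\alpha\in\R^d$ and $P$ is positive homogeneous on $\R^d$.

\begin{theorem}[Theorems 1.4, 1.5 and 1.7 of \cite{RSC17}]\label{thm:RSC}
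Let $\phi\in\Hd$ be finitely supported and let each point of $\Omega(\phi)$ be of positive homogeneous type. Then there are finitely many such points $\xi_q$, with data $\alpha_q,P_q,E_q$. If $\mu=\min_q\tr E_q$, then $\|\phi^{(n)}\|_\infty\asymp n^{-\mu}$ and
\[
\phi^{(n)}(x)=\sum_q\hat\phi(\xi_q)^ne^{-ix\cdot\xi_q}H^n_{P_q}(x-n\alpha_q)+o(n^{-\mu})
\]
uniformly in $x$. Moreover, $\phi$ is stable.
\end{theorem}

\noindent Under the same hypothesis on $\Omega(\phi)$, Alves, Randles and Valdovinos \cite{ARV} recently obtained expansions to all orders with Gaussian-type error. Sup-norm estimates and local limits are also known for certain expansions of imaginary homogeneous type \cite{BR,R23} and for a class of inhomogeneous expansions \cite{RSC23}. Each of these results prescribes the form of $\Gamma_{\xi_0}$. As to stability in several variables, sufficient conditions were given by Fedoryuk \cite{Fe} and Heiberg \cite{He79}, and Schreiber \cite{Sc} showed that stability forces $\Omega(\phi)$ to be built from cosets.\\

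\noindent The following example shows that a general theory must allow for other behavior. Define a finitely supported $\phi$ on $\Z^2$ by
\begin{equation}\label{eq:example}
\hat\phi(\eta,\zeta)=1-\tfrac14(AB+A^3+B^3),\qquad A=\sin^2(\eta/2),\quad B=\sin^2(\zeta/2).
\end{equation}
We will see that $\|\phi^{(n)}\|_\infty\asymp n^{-1/2}\log n$ and $\|\phi^{(n)}\|_1\asymp\log n$. (Logarithmic lower bounds in two variables go back to an example of Heiberg \cite{He76}.) Our main result says that powers and logarithms are all that can ever occur.

\begin{theorem}\label{thm:norms}
Let $\phi\in\Hd$ and $1\leq p\leq\infty$. There are numbers $\mu(p)$, $\nu(p)$ and positive constants $C,C'$ such that
\[
C'n^{-\mu(p)}(\log n)^{\nu(p)}\leq\|\phi^{(n)}\|_p\leq Cn^{-\mu(p)}(\log n)^{\nu(p)}
\]
for all $n\geq2$. The exponent $\mu(p)$ is the minimum of finitely many affine functions of $1/p$ with rational coefficients, and $\nu(p)\in\N+p^{-1}\N$. In particular, $\mu_\phi:=\mu(\infty)$ is rational and $\nu_\phi:=\nu(\infty)$ is a non-negative integer. Also, $0\leq\mu_\phi\leq d/2$.
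\end{theorem}

\noindent For $p=2$ this follows from the classical asymptotics of Laplace integrals. For other $p$ there is cancellation to account for, at points $x$ which move with $n$, and the main difficulty is to obtain the lower bound for every $n$. Analyticity cannot be weakened to smoothness: if $d=1$, $\hat\phi\geq0$, $\Omega(\phi)=\{0\}$ and $\hat\phi(\xi)=1-\exp(-e^{1/|\xi|})$ near $0$, then $\|\phi^{(n)}\|_\infty\asymp1/\log\log n$ for large $n$.

When $\mu_\phi<1$, the rate has a geometric meaning. It measures how well $\hat\phi$ can be approximated by a plane wave. Put
\[
V(\epsilon)=\sup_{v\in\R^d,\,c\in\R}\big|\{\xi\in[-\pi,\pi]^d:|\hat\phi(\xi)-e^{i(v\cdot\xi+c)}|\leq\epsilon\}\big|.
\]

\begin{theorem}\label{thm:volume}
Let $\phi\in\Hd$. If $\mu_\phi<1$, then $\|\phi^{(n)}\|_\infty\asymp V(1/n)$. In all cases,
\[
\min\{1,\mu_\phi\}=\min\Big\{1,\ \liminf_{\epsilon\to0}\frac{\log V(\epsilon)}{\log\epsilon}\Big\}.
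\]
In particular, $V$ determines $\mu_\phi$ whenever $d\leq2$.
\end{theorem}

\noindent We turn to Question (ii). The example \eqref{eq:example} satisfies, uniformly on $\Z^2$,
\begin{equation}\label{eq:exampleLLT}
\phi^{(n)}(x,y)=\frac{\log n}{\sqrt n}\left(H\Big(\frac{\log(1+|x|)}{\log n},\frac{\log(1+|y|)}{\log n}\Big)+o(1)\right),
\end{equation}
where $H(a,b)=4\pi^{-3/2}\big(\min\{\frac13,\frac12-b\}-\max\{\frac16,a\}\big)_+$. Thus nonlinear scaling variables appear. They can always be taken \emph{definable}, by which we mean definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ (see Section \ref{sec:definable}).

\begin{theorem}\label{thm:generalLLT}
Let $\phi\in\Hd$. There are finitely many definable functions $\theta_j:[2,\infty)\times\R^d\to\R$, bounded definable maps $Y_j:[2,\infty)\times\R^d\to\R^m$ and continuous functions $H_j:\R^m\to\C$ such that, uniformly for $x\in\Z^d$,
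\[
\phi^{(n)}(x)=n^{-\mu_\phi}(\log n)^{\nu_\phi}\Big(\sum_je^{i\theta_j(n,x)}H_j(Y_j(n,x))+o(1)\Big).
\]
\end{theorem}

\noindent This is an existence theorem. We do not classify the attractors $H_j$ in general, nor do we have a closed formula for all the exponents of Theorem \ref{thm:norms}. For stable $\phi$, however, everything can be made explicit.

\begin{definition}
A point $\xi_0\in\Omega(\phi)$ is of transversally positive homogeneous type if there are $\alpha\in\R^d$, a subspace $U\subseteq\R^d$ with orthogonal projection $\Pi$, and a positive homogeneous polynomial $P$ on $U$ with real part $R$, such that
\[
\Gamma_{\xi_0}(\xi)=i\alpha\cdot\xi-P(\Pi\xi)+o(R(\Pi\xi))\qquad\text{as }\xi\to0.
\]
We allow $U=\{0\}$, in which case $\Gamma_{\xi_0}(\xi)=i\alpha\cdot\xi$.
\end{definition}

\noindent Near such a point $\Omega(\phi)$ coincides with $\xi_0+U^\perp$. At an isolated point of $\Omega(\phi)$, the definition therefore reduces to that of positive homogeneous type. The next theorem answers Question (iii).

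\begin{theorem}\label{thm:stability}
For $\phi\in\Hd$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\phi$ is stable.
\item $\liminf_n\|\phi^{(n)}\|_1/\log n=0$.
\item Every point of $\Omega(\phi)$ is of transversally positive homogeneous type.
\end{enumerate}
\end{theorem}

\noindent So, when $\Omega(\phi)$ is finite, the hypothesis on $\Omega(\phi)$ in Theorem \ref{thm:RSC} is necessary for stability. The example \eqref{eq:example} shows that $\log n$ is optimal in (b). Our last theorem extends the local limit of Theorem \ref{thm:RSC} to all stable functions.

\begin{theorem}\label{thm:stableLLT}
Let $\phi\in\Hd$ be stable. Then $\Omega(\phi)$ is a finite disjoint union of cosets $\Omega_q$ of subtori. Let $W_q$ be the tangent space of $\Omega_q$ and $U_q=W_q^\perp$. There are $\alpha_q\in\R^d$ and matrices $E_q$, which vanish on $W_q$ and preserve $U_q$, such that
\[
P_\zeta(\xi)=\lim_{t\to\infty}t\big(i\alpha_q\cdot t^{-E_q}\xi-\Gamma_\zeta(t^{-E_q}\xi)\big)
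\]
is a positive homogeneous polynomial on $U_q$ for each $\zeta\in\Omega_q$. Put $\mu_q=\tr E_q$ and
\[
\mathcal E_N(n,x)=\sum_qn^{-\mu_q}\big(1+|n^{-E_q^*}(x-n\alpha_q)|\big)^{-N}.
\]
There is $\delta>0$ such that, for every $N$ and all $n\geq1$ and $x\in\Z^d$, we have $|\phi^{(n)}(x)|\leq C_N\mathcal E_N(n,x)$ and
\begin{equation}\label{eq:stableLLT}
\Big|\phi^{(n)}(x)-\sum_q\int_{\Omega_q}\hat\phi(\zeta)^ne^{-ix\cdot\zeta}H^n_{P_\zeta}(x-n\alpha_q)\,d\zeta\Big|\leq C_Nn^{-\delta}\mathcal E_N(n,x).
\end{equation}
Here $d\zeta$ is surface measure divided by $(2\pi)^{\dim W_q}$. Finally, $\mu(p)=(1-1/p)\min_q\mu_q$ and $\nu(p)=0$ for all $p$.
\end{theorem}

\noindent Section \ref{sec:definable} collects the tools we need from real analytic geometry. Section \ref{sec:local} contains the main argument, a two-sided estimate for localized Fourier integrals. Theorems \ref{thm:norms}--\ref{thm:generalLLT} are proved in Section \ref{sec:global} and Theorems \ref{thm:stability} and \ref{thm:stableLLT} in Section \ref{sec:stability}. Examples are in Section \ref{sec:examples}, and the Appendix proves a proposition stated in Section \ref{sec:definable}.\\

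\noindent\textbf{Notation:} $\N=\{0,1,\dots\}$, $\N_+=\N\setminus\{0\}$ and $1/\infty=0$. We write $f\lesssim g$ if $f\leq Cg$ with $C$ independent of the running variables, and $f\asymp g$ if $f\lesssim g\lesssim f$.

\section{Definable and constructible functions}\label{sec:definable}

A set or function is \emph{definable} if it is given by a first-order formula with real parameters involving the field operations, the order, $\exp$, and analytic functions restricted to compact cubes. It is (globally) \emph{subanalytic} if $\exp$ is not needed. Suprema, limits and derivatives of definable functions are definable. A \emph{constructible} function is a finite sum of products of subanalytic functions and logarithms of positive subanalytic functions; such a function is definable. These terms are applied to complex functions through their real and imaginary parts. We use the following facts.
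\begin{enumerate}[(D1)]
\item A definable real function of $T$ is $C^1$ and monotone for large $T$. In particular it has a limit in $[-\infty,\infty]$ \cite{vdDM}.
\item The fibers of a definable set have a uniformly bounded number of connected components. If a definable subset of $\R\times\R^m$ is null, then all but finitely many of its fibers are null in $\R^m$ \cite{vdDM}.
\item If $f(x,y)$ is subanalytic and integrable in $y$ for each $x$, then $\int f(x,y)\,dy$ is constructible \cite{CLR}, \cite[Theorem 1.3]{CM11}.
\end{enumerate}

\noindent The next proposition says that the $L^p$ norm of a constructible function has a power-logarithmic size and is carried by a family of definable curves. It is proved in the Appendix. For related results, see \cite{CM13} on $L^p$ classes and \cite{BSV} on suprema of constructible functions.

\begin{proposition}\label{prop:curves}
Let $B\subseteq\R^m$ be a compact box and let $G:(1,\infty)\times B\to\C$ be bounded, continuous and constructible, with $G(T,\cdot)\not\equiv0$ for all $T$. Let $1\leq p\leq\infty$. There are a function $w_0(T)=T^{-a_0}(\log T)^b$, a probability measure $d\omega$ on a compact polytope, and $\mathbf v_\omega(T)\in B$, $m_\omega(T)>0$, definable in $(\omega,T)$, such that:
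\begin{enumerate}[i)]
\item $\|G(T,\cdot)\|_{L^p(B)}\lesssim w_0(T)$ for large $T$.
\item For large $T$ and all Borel functions $h\geq0$,
\[
\int\frac{h(\mathbf v_\omega(T))}{m_\omega(T)}\,d\omega\lesssim\frac{\|h\|_{L^p(B)}}{w_0(T)}.
\]
\item $\lim_{T\to\infty}|G(T,\mathbf v_\omega(T))|/m_\omega(T)>0$ for a set of $\omega$ of positive measure.
\end{enumerate}
Here $L^\infty$ norms are suprema. The exponent $a_0$ is the minimum of finitely many rational affine functions of $1/p$, and $b\in\N+p^{-1}\N$.
\end{proposition}

\section{Properties of localized Fourier integrals}\label{sec:local}

Let $\chi\in C^{2d+2}(\R^d)$ be non-zero, semialgebraic and supported in a compact cube. Let $\Phi$ be a complex valued analytic function near that cube with $\Re\Phi\geq0$. Fix $1\leq p\leq\infty$ and set
\[
F(t,v)=\frac1{(2\pi)^d}\int\chi(\xi)e^{-t(\Phi(\xi)+iv\cdot\xi)}\,d\xi,\qquad\mathcal N(t)=\|F(t,\cdot)\|_{L^p(\R^d)}.
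\]
The goal of this section is the following result.

\begin{proposition}\label{prop:local}
There is a function $w(t)=t^{-a}(\log t)^b$, where $a$ is the minimum of finitely many rational affine functions of $1/p$ and $b\in\N+p^{-1}\N$, with the following property for large $t$. If $a>2d+1$, then $\mathcal N(t)\lesssim t^{-2d-1}$. If $a\leq2d+1$, then $\mathcal N(t)\asymp w(t)$.
\end{proposition}

\noindent We begin with two elementary estimates. The function $F$ is bounded. Choose a cube $\mathcal C$ centered at $0$ such that $|\nabla\Phi+iv|\geq|v|/2$ on the support of $\chi$ when $v\notin\mathcal C$. Integration by parts gives
\begin{equation}\label{eq:far}
|F(t,v)|\lesssim(t|v|)^{-2d-2},\qquad v\notin\mathcal C.
\end{equation}
Next, $x\mapsto F(t,x/t)$ is the inverse Fourier transform of $\chi e^{-t\Phi}$. If $\psi$ is a smooth cutoff equal to $1$ on the support of $\chi$, the inverse transforms of $\psi e^{-\tau\Phi}$, $0\leq\tau\leq K$, are bounded in $L^1$. By Young's inequality,
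\begin{equation}\label{eq:shift}
\mathcal N(t+\tau)\leq C_K\mathcal N(t),\qquad t\geq1,\ 0\leq\tau\leq K.
\end{equation}

\noindent The function $F$ oscillates and is generally not definable, but its Laplace transform in $t$ is. For integers $j\geq2$ and for $T>1$, $v\in\R^d$, $\sigma\in\R$, put
\begin{equation}\label{eq:g}
g_j(T,v,\sigma)=\int_0^\infty u^{j-1}e^{-u}F(uT,v)e^{-iu\sigma}\,du
=\frac{(j-1)!}{(2\pi)^d}\int\frac{\chi(\xi)\,d\xi}{\big(1+i\sigma+T(\Phi(\xi)+iv\cdot\xi)\big)^j}.
\end{equation}
These functions are bounded, analytic and, by (D3), constructible. They satisfy $\partial_\sigma g_j=-ig_{j+1}$. Fix $k=2d+5$ and write $g=g_k$. By Fourier inversion,
\begin{equation}\label{eq:inversion}
\frac1{2\pi}\int g(T,v,\sigma)e^{iu\sigma}\,d\sigma=\begin{cases}u^{k-1}e^{-u}F(uT,v)&u>0\\0&u\leq0.\end{cases}
\end{equation}
Let $Z(T,v)\subseteq\R$ consist of $0$ and the isolated zeros of $\partial_\sigma\Re g$ and of $\partial_\sigma\Im g$. By (D2), it can be listed, with repetitions, by finitely many definable functions $\sigma_1(T,v)\leq\dots\leq\sigma_r(T,v)$. Both $\Re g$ and $\Im g$ are monotone on each interval of its complement. We introduce the definable functions
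\[
\kappa(T,v,\sigma)=\frac1{1+\dist(\sigma,Z(T,v))},\qquad S(T,v)=\sup_\sigma\big(|g_{k-3}|+|g_k|+|g_{k+1}|\big).
\]
The use of o-minimal bounds on changes of monotonicity in the next lemma is borrowed from the stationary set method of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}, which concerns real phases. See also \cite{CCMRS} for oscillatory integrals of constructible functions.

\begin{lemma}\label{lem:monotone}
Uniformly in $T,v,\sigma$, we have $|g|\lesssim S\kappa^3$ and $|F(T,v)|\lesssim\|g(T,v,\cdot)\|_{L^p(\R)}$.
\end{lemma}
\begin{proof}
Let $h$ be $\Re g(T,v,\cdot)$ or $\Im g(T,v,\cdot)$ and put $\rho=\dist(\sigma,Z(T,v))$. By monotonicity, $|h|\geq|h(\sigma)|$ on one of the intervals $[\sigma-\rho,\sigma]$, $[\sigma,\sigma+\rho]$. Now $h$ is the third derivative of a real function bounded by $S$. Its third difference with step $\rho/3$ on that interval shows that $(\rho/3)^3|h(\sigma)|\leq8S$. Since also $|h|\leq S$, the first estimate follows.

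The same observation gives $|h(\sigma)|\leq\|h\|_p$ when $\rho\geq1$. The set where $\rho\geq1$ consists of at most $r+1$ intervals, on each of which $h$ is monotone. By the second mean value theorem, it contributes $O(\|h\|_p)$ to $\int he^{i\sigma}\,d\sigma$. Its complement has measure at most $2r$ and contributes $O(\|h\|_p)$ by H\"older's inequality. Now take $u=1$ in \eqref{eq:inversion}.
\end{proof}

\noindent By \eqref{eq:g}, a large value of $g$ only shows that $F$ is large at some time. To reach a prescribed time $t$, we replace variation in time by motion along a curve of velocities.

\begin{lemma}\label{lem:curve}
Let $v(T)\in\R^d$, $\varsigma_0(T)\in\R$ and $m(T)>0$ be definable. Suppose that, for large $T$,
\[
S(T,v(T))\lesssim m(T)\lesssim|g(T,v(T),\varsigma_0(T))|.
\]
Then, for some $K\in\N_+$,
\begin{equation}\label{eq:curve}
\liminf_{t\to\infty}\int_{1/K}^K\int_0^K\frac{|F(t+\tau,v(t/u))|}{m(t/u)}\,d\tau\,du>0.
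\end{equation}
\end{lemma}
\begin{proof}
\textit{Step 1.} Put $h_T=g(T,v(T),\cdot)/m(T)$. By (D1), any two of the functions $\varsigma_0(T)$, $\sigma_i(T,v(T))$ have a difference which is bounded or tends to $\pm\infty$. So we can select $\varsigma_0,\varsigma_1,\dots,\varsigma_l$ among them, with differences tending to $\pm\infty$, such that each point of $Z(T,v(T))$ is within $O(1)$ of some $\varsigma_j(T)$. By Lemma \ref{lem:monotone},
\[
|h_T(\sigma)|\lesssim\big(1+\min_j|\sigma-\varsigma_j(T)|\big)^{-3},\qquad|h_T'(\sigma)|\lesssim1.
\]
By (D1), the limits $f_j(\sigma)=\lim_Th_T(\varsigma_j(T)+\sigma)$ exist. They are Lipschitz and $O((1+|\sigma|)^{-3})$, and $f_0(0)\neq0$. Moreover,
\[
\Big\|h_T-\sum_jf_j(\cdot-\varsigma_j(T))\Big\|_{L^1(\R)}\to0.
\]
Indeed, bounded convergence applies within a fixed distance $\rho$ of the $\varsigma_j$, and the rest of the line contributes $O(\rho^{-2})$. Writing $\hat f_j(u)=\int f_j(\sigma)e^{iu\sigma}\,d\sigma$, we deduce from \eqref{eq:inversion} that
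\begin{equation}\label{eq:profiles}
2\pi u^{k-1}e^{-u}\frac{F(uT,v(T))}{m(T)}=\sum_je^{iu\varsigma_j(T)}\hat f_j(u)+o(1)
\end{equation}
as $T\to\infty$, uniformly for $u>0$. Since $h_T(\varsigma_0(T)+\cdot)\to f_0$ as tempered distributions, \eqref{eq:inversion} also shows that $\hat f_0$ vanishes on $(-\infty,0)$. As $\hat f_0$ is continuous and non-zero, there is a compact interval $I\subseteq(0,\infty)$ with $\int_I\hat f_0\neq0$.\\

\noindent\textit{Step 2.} Put $\delta_j(T)=(\varsigma_j(T)-\varsigma_0(T))/T$ and fix $K$. Apply \eqref{eq:profiles} with $T=t/u$ and with $u(1+\tau/t)$ in place of $u$. This gives
\begin{equation}\label{eq:sum}
\frac{|F(t+\tau,v(t/u))|}{m(t/u)}\gtrsim\Big|\sum_j\hat f_j(u)e^{i(t+\tau)\delta_j(t/u)}\Big|-o(1)
\end{equation}
as $t\to\infty$, uniformly for $u\in I$ and $\tau\in[0,K]$. We apply $K^{-1}\int_I\int_0^K(\cdot)\,d\tau\,du$ to each term of the sum. The term $j=0$ gives $\int_I\hat f_0$.

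Let $j\neq0$. If $\delta_j$ has a non-zero, possibly infinite, limit, then integration in $\tau$ bounds the $j$th term by $C/K$ for large $t$, with $C$ independent of $K$. Otherwise $\delta_j\to0$, while $|T\delta_j(T)|\to\infty$. By (D1), $T^2\delta_j'(T)$ is eventually monotone, and by l'H\^opital's rule applied to $\delta_j(T)/T^{-1}$ its limit is infinite. Now
\[
\frac{d}{du}\big(t\delta_j(t/u)\big)=-T^2\delta_j'(T)\Big|_{T=t/u}.
\]
By van der Corput's lemma, the integral of $e^{it\delta_j(t/u)}$ over any subinterval of $I$ tends to $0$. Since $\hat f_j$ is continuous and $e^{i\tau\delta_j(t/u)}\to1$ uniformly, the $j$th term tends to $0$.

For $K$ large, the term $j=0$ therefore dominates and $I\subseteq[1/K,K]$. Thus \eqref{eq:curve} follows from \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
By \eqref{eq:g}, there is $s_0>0$ such that $|g(T,v,Ts)|\lesssim(T|s|)^{-k}$ for $v\in\mathcal C$ and $|s|>s_0$. We apply Proposition \ref{prop:curves} to
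\[
G(T,v,s)=g(T,v,Ts),\qquad B=\mathcal C\times[-s_0,s_0].
\]
This is permitted: if $G(T,\cdot)\equiv0$, then analyticity and \eqref{eq:inversion} would give $\chi=0$. Put $w(T)=T^{1/p}w_0(T)=T^{-a}(\log T)^b$. By Lemma \ref{lem:monotone} and \eqref{eq:far},
\[
\mathcal N(T)\lesssim\|g(T,\cdot,\cdot)\|_{L^p(\mathcal C\times\R)}+T^{-2d-2}\lesssim w(T)+T^{-2d-2}.
\]
This proves both upper bounds.

Suppose now that $a\leq2d+1$. Since $k-3=2d+2>a$, the upper bound, the boundedness of $F$ and Minkowski's inequality in \eqref{eq:g} yield
\begin{equation}\label{eq:S}
\|S(T,\cdot)\|_{L^p(\mathcal C)}\lesssim\int_0^\infty u^{2d+1}e^{-u/2}\|F(uT,\cdot)\|_{L^p(\mathcal C)}\,du\lesssim w(T).
\end{equation}
Write $\mathbf v_\omega=(v_\omega,s_\omega)$ and let $g_\omega,S_\omega,\kappa_\omega$ denote $g,S,\kappa$ evaluated at $(T,v_\omega(T),Ts_\omega(T))$. For $h\geq0$ on $\mathcal C$, the function $h(v)\kappa(T,v,Ts)^2$ has $L^p(B)$ norm $O(T^{-1/p}\|h\|_p)$. Item ii) of Proposition \ref{prop:curves} thus gives
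\begin{equation}\label{eq:transfer}
\int\frac{h(v_\omega(T))\kappa_\omega(T)^2}{m_\omega(T)}\,d\omega\lesssim\frac{\|h\|_{L^p(\mathcal C)}}{w(T)}.
\end{equation}
Take $h=S(T,\cdot)$. By \eqref{eq:S}, Fatou's lemma and (D1), $S_\omega\kappa_\omega^2/m_\omega$ has a finite limit for almost every $\omega$. Combining this with item iii) and Lemma \ref{lem:monotone}, we find a set of $\omega$ of positive measure on which, for large $T$,
\[
m_\omega\lesssim|g_\omega|\lesssim S_\omega\kappa_\omega^3\lesssim m_\omega\kappa_\omega,
\]
with constants depending on $\omega$. For these $\omega$ we get $\kappa_\omega\gtrsim1$ and $S_\omega\lesssim m_\omega$, so Lemma \ref{lem:curve} applies. A single $K$ serves for a set of $\omega$ of positive measure.

Finally, use \eqref{eq:transfer} with $T=t/u$ and $h=|F(t+\tau,\cdot)|$, and then \eqref{eq:shift}. For large $t$,
\[
\int\int_{1/K}^K\int_0^K\frac{|F(t+\tau,v_\omega(t/u))|\,\kappa_\omega(t/u)^2}{m_\omega(t/u)}\,d\tau\,du\,d\omega\lesssim\frac{\mathcal N(t)}{w(t)}.
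\]
By Fatou's lemma and \eqref{eq:curve}, the left side has a positive lower limit as $t\to\infty$.
\end{proof}

\section{Local limit theorems and $\ell^p$ estimates}\label{sec:global}

Let $\phi\in\Hd$. Using products of splines, choose finitely many non-zero semialgebraic functions $0\leq\chi_q\in C^{2d+2}(\R^d)$, supported in small cubes, whose periodizations sum to $1$. For $x\in\R^d$ put
\[
\phi_{q,n}(x)=\frac1{(2\pi)^d}\int\chi_q(\xi)\hat\phi(\xi)^ne^{-ix\cdot\xi}\,d\xi,
\]
so that $\phi^{(n)}=\sum_q\phi_{q,n}$ on $\Z^d$. If the $q$th cube misses $\Omega(\phi)$, integration by parts shows that every $L^p$ norm of $\phi_{q,n}$ is exponentially small. We call the other indices \emph{active}. For these, the cubes being small, $\hat\phi=e^{-\Phi}$ near the cube with $\Phi$ as in Section \ref{sec:local}. Then $\phi_{q,n}(x)=F_q(n,x/n)$ for the corresponding integral $F_q$.

\begin{lemma}\label{lem:localization}
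For $1\leq p\leq\infty$, $\ \|\phi^{(n)}\|_p\asymp\sum_q\|\phi_{q,n}\|_{L^p(\R^d)}$ and $\|\phi^{(n)}\|_p\gtrsim n^{-d/2}$.
\end{lemma}
\begin{proof}
The Fourier coefficients of $\chi_q$ are summable, so $\|\phi^{(n)}\|_p\asymp\sum_q\|\phi_{q,n}\|_{\ell^p}$. Let $\psi$ be a smooth cutoff equal to $1$ on the $q$th cube and supported in a slightly larger one. The Fourier coefficients of $\psi(\xi)e^{\pm iy\cdot\xi}$ are bounded in $\ell^1$ for $y\in[0,1]^d$. Hence $\|\phi_{q,n}(\cdot+y)\|_{\ell^p}\asymp\|\phi_{q,n}\|_{\ell^p}$ uniformly in $y$. Taking the $L^p$ norm in $y$ proves the first assertion.

It suffices to prove the second for $p=\infty$. Choose $\xi_0$ and $q$ with $|\hat\phi(\xi_0)|=1$ and $\chi_q(\xi_0)>0$. Then $\Gamma_{\xi_0}(\xi)=i\alpha\cdot\xi+O(|\xi|^2)$ with $\alpha\in\R^d$. If $\psi\geq0$ is a bump function supported close enough to $0$, then
\[
\Big|\int\psi(\sqrt n(\xi-\xi_0))\chi_q(\xi)\hat\phi(\xi)^ne^{-in\alpha\cdot\xi}\,d\xi\Big|\gtrsim n^{-d/2}.
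\]
This integral is a value of the convolution of $\phi_{q,n}$ with a function whose $L^1$ norm does not depend on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norms}]
For active $q$, $\|\phi_{q,n}\|_{L^p}=n^{d/p}\|F_q(n,\cdot)\|_{L^p}$. Let $a_q,b_q$ be given by Proposition \ref{prop:local}. The indices with $a_q>2d+1$ and the inactive ones contribute $O(n^{-d-1})$, which is negligible by Lemma \ref{lem:localization}. Hence
\[
\|\phi^{(n)}\|_p\asymp\max_{q\text{ active}}n^{d/p-a_q}(\log n)^{b_q}
\]
for large $n$, and so for all $n\geq2$ because $\phi^{(n)}\neq0$. The bounds on $\mu_\phi$ follow from $n^{-d/2}\lesssim\|\phi^{(n)}\|_\infty\leq1$.
\end{proof}

\noindent In the rest of this section, $w(t)=t^{-\mu_\phi}(\log t)^{\nu_\phi}$.

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Let $A_{v,c}(\epsilon)=\{\xi\in\R^d:|\hat\phi(\xi)-e^{i(v\cdot\xi+c)}|\leq\epsilon\}$. Translation by a period only changes $c$, so $V(\epsilon)\asymp\sum_q\sup_{v,c}\int_{A_{v,c}(\epsilon)}\chi_q$.

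Let $\epsilon\leq1/2$ and $z=(1-\epsilon)\hat\phi(\xi)e^{-i(v\cdot\xi+c)}$. Then $\Re(1-z)^{-1}\geq\epsilon|1-z|^{-2}$, which is positive everywhere and at least $1/(4\epsilon)$ on $A_{v,c}(\epsilon)$. Integrating $(1-z)^{-1}=\sum z^n$ against $\chi_q$ and using Lemma \ref{lem:localization}, we obtain
\[
V(\epsilon)\lesssim\epsilon+\epsilon\sum_{n\geq2}(1-\epsilon)^nw(n).
\]
If $\mu_\phi\geq1$, this is $O(\epsilon|\log\epsilon|^{\nu_\phi+1})$, which proves the theorem in that case. If $\mu_\phi<1$, it gives $V(\epsilon)\lesssim w(1/\epsilon)$, and it remains to reverse this inequality.

For $\Re z\geq0$ we have $|1+z|\geq\max\{1,|z|\}$ and $|e^{-z/n}-1|\leq|z|/n$. Take $z=i\sigma+n(\Phi(\xi)+iv\cdot\xi)$ and split the last integral in \eqref{eq:g} dyadically according to $|z|$. With Lemma \ref{lem:monotone}, this gives
\[
w(n)\lesssim\sum_{j\geq0}2^{-jk}V(2^j/n)
\]
for large $n$. As $\mu_\phi<1$ and $V$ is bounded, the upper bound on $V$ implies $V(2^j/n)\lesssim2^jw(n)$ for all $j$. The terms with $j>J$ can therefore be absorbed on the left for a large fixed $J$, and $w(n)\lesssim V(2^J/n)$. Since $V$ is monotone, $V(\epsilon)\gtrsim w(1/\epsilon)$.
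\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generalLLT}]
It suffices to represent $F(T,v)/w(T)$ in the required form for each active $F=F_q$, and then to put $(T,v)=(n,x/n)$. By Proposition \ref{prop:local} and Lemma \ref{lem:localization}, $\sup_v|F(t,v)|\lesssim w(t)$ for $t\geq2$. So, by \eqref{eq:g}, $S(T,v)\lesssim w(T)$, and the functions
\[
h_j=g(T,v,\sigma_j(T,v)+\cdot)/w(T),\qquad T\geq2,\ v\in\R^d,\ 1\leq j\leq r,
\]
are holomorphic and uniformly bounded in the strip $|\Im\sigma|<1/2$. Put $a_j=(\sigma_j-\sigma_{j-1})/2$ and $b_j=(\sigma_{j+1}-\sigma_j)/2$, with $a_1=b_r=\infty$. By \eqref{eq:inversion},
\[
\frac{F(T,v)}{w(T)}=\sum_{j=1}^re^{i\sigma_j(T,v)}\mathcal I(a_j,b_j,h_j),\qquad\mathcal I(a,b,h)=\frac e{2\pi}\int_{-a}^bh(\sigma)e^{i\sigma}\,d\sigma.
\]
Let $\mathcal K$ be the closure of the set of all triples $(a_j,b_j,h_j)$, with $a,b\in[0,\infty]$ and locally uniform convergence in $h$. It is compact by Montel's theorem. By Lemma \ref{lem:monotone}, $|h(\sigma)|\lesssim(1+|\sigma|)^{-3}$ on $(-a,b)$, uniformly on $\mathcal K$. Hence $\mathcal I$ is continuous on $\mathcal K$.

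Consider the real and imaginary parts of differences of two functions $h_j$, with arbitrary indices and parameters. They form a definable family. By (D2), there is $M$ such that the derivative of each has fewer than $M$ sign changes on $\R$. This property passes to limits. A limit is analytic, so it either vanishes identically or has at most $M$ real zeros. It follows that the continuous map
\[
\iota(a,b,h)=\big((1+a)^{-1},(1+b)^{-1},h(0),h(1),\dots,h(M)\big)
\]
is injective on $\mathcal K$, and thus a homeomorphism onto a compact subset of $\R^{2M+4}$. By Tietze's theorem, $\mathcal I=H\circ\iota$ for a continuous function $H$ on $\R^{2M+4}$. Take $\theta_j=\sigma_j$ and $Y_j=\iota(a_j,b_j,h_j)$.
\end{proof}

\section{Stability theory}\label{sec:stability}

Given linear coordinates and $E=\diag(\lambda_1,\dots,\lambda_r)$ with all $\lambda_i>0$, the \emph{weight} of a monomial $\xi^\beta$ is $\lambda\cdot\beta$. If $R$ is continuous, positive off the origin and $R(t^E\xi)=tR(\xi)$, then scaling gives
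\begin{equation}\label{eq:monomial}
|\xi^\beta|\lesssim R(\xi)^{\lambda\cdot\beta}.
\end{equation}

\subsection{Necessity}

In this subsection $\phi\in\Hd$ is stable and $\xi_0\in\Omega(\phi)$. Write $\Gamma_{\xi_0}(\xi)=i\alpha\cdot\xi-\Phi(\xi)$, where $\alpha\in\R^d$, $\Phi(\xi)=O(|\xi|^2)$ and $\Re\Phi\geq0$. Passing to limits of rescaled multipliers is a classical device; here it yields the following rigidity.

\begin{lemma}\label{lem:rigidity}
Suppose that, for some linear coordinates on $\R^d$ and $E=\diag(\lambda_1,\dots,\lambda_d)$ with $\lambda_i>0$, all monomials in the Taylor series of $\Phi$ have weight at least $1$. Let $Q$ be the sum of the terms of weight $1$. Then $Z=\{\Re Q=0\}$ is an $E$-invariant subspace, and $Q(\xi+z)=Q(\xi)$ for all $z\in Z$ and $\xi\in\R^d$.
\end{lemma}
\begin{proof}
The measures
\[
\hat\phi(\xi_0)^{-n}\sum_x\phi^{(n)}(x)e^{ix\cdot\xi_0}\,\delta_{n^{-E^*}(x-n\alpha)}
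\]
have bounded total variation. At each $\xi$, their Fourier transforms equal $\exp(-n\Phi(n^{-E}\xi))$ for large $n$, so they converge boundedly to $e^{-Q}$. Passing to a weak-$*$ limit, we see that $e^{-Q}$ is the Fourier transform of a finite measure. It is therefore uniformly continuous.

Since $|e^{-Q}|=1$ on $Z$, there is $\delta>0$ such that $|e^{Q(z)-Q(z+\xi)}-1|\leq1/2$ for $z\in Z$ and $|\xi|\leq\delta$. By continuity in $\xi$, $|Q(z+\xi)-Q(z)|\leq\log2$ there. These polynomials in $\xi$ have bounded degree, so $\partial^\beta Q$ is bounded on $Z$ for each $\beta\neq0$. But $t^EZ=Z$ and
\[
(\partial^\beta Q)(t^Ez)=t^{1-\lambda\cdot\beta}(\partial^\beta Q)(z).
\]
Hence $\partial^\beta Q=0$ on $Z$ when $0<\lambda\cdot\beta<1$. The derivatives with $\lambda\cdot\beta=1$ are constant and those with $\lambda\cdot\beta>1$ vanish. Taylor's formula at $z\in Z$ thus reads
\[
Q(z+\xi)=Q(z)+Q(\xi).
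\]
By iteration, $Q(sz+\xi)=sQ(z)+Q(\xi)$ for $s\in\N$, and so for all $s\in\R$. As $Q$ has no linear term, $Q(z)=0$. The conclusions follow.
\end{proof}

\noindent We now assign weights one group of variables at a time, much as in Schulz's normal form for convex functions \cite{Schulz}. Lemma \ref{lem:rigidity} takes the place of convexity.

\begin{proposition}\label{prop:necessity}
The point $\xi_0$ is of transversally positive homogeneous type.
\end{proposition}
\begin{proof}
Consider linear coordinates $\xi=(\xi',\xi'')\in\R^r\times\R^{d-r}$, $0\leq r\leq d$, and positive weights $\lambda_1,\dots,\lambda_r$ for $\xi'$. Call this system \emph{admissible} if:
\begin{enumerate}
\item All monomials of $\Phi(\xi',0)$ have weight at least $1$, and the part $P(\xi')$ of weight $1$ has real part $R(\xi')>0$ for $\xi'\neq0$.
\item We have $s<\lambda_i$ for all $i\leq r$, where $s$ is the maximum of $(1-\lambda\cdot\beta)/|\gamma|$ over the monomials $\xi'^\beta\xi''^\gamma$ of $\Phi$ with $\lambda\cdot\beta<1$, and $s=0$ if there are none.
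\end{enumerate}
In the second condition $\gamma\neq0$ by the first, and the maximum is attained because only finitely many $\beta$ occur. Any system with $r=0$ is admissible. Choose an admissible system with $r$ maximal. We claim that $s=0$.

Suppose that $s>0$ and give each coordinate of $\xi''$ the weight $s$. Lemma \ref{lem:rigidity} applies. The polynomial $Q$ depends on $\xi''$, and $Q(\xi',0)=P(\xi')$. Since $Z$ is $E$-invariant and $s$ differs from every $\lambda_i$, $(z',z'')\in Z$ implies $(z',0)\in Z$ and hence $z'=0$. So $Z$ is a subspace of $\{\xi'=0\}$, and a proper one because $Q$ depends on $\xi''$.

Change the coordinates $\xi''$ so that $Z=\{0\}\times\R^{d-r'}$, where $r'>r$, and put $\lambda_{r+1}=\dots=\lambda_{r'}=s$. Then $Q$ depends only on the first $r'$ coordinates. Its real part is non-negative with zero set $Z$, so the first condition holds for $r'$. Every monomial of $\Phi$ which involves the last $d-r'$ coordinates has weight greater than $1$ when these carry the weight $s$. The new value of $s$ is therefore smaller than the old one, and the second condition holds too. This contradicts maximality.

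Thus $s=0$, and $\Phi$ is a finite sum $\sum_\beta\xi'^\beta c_\beta(\xi)$ with $\lambda\cdot\beta\geq1$ and $c_\beta$ analytic. Here $P(\xi')=\sum_{\lambda\cdot\beta=1}c_\beta(0)\xi'^\beta$. By \eqref{eq:monomial}, $\Phi(\xi)=P(\xi')+o(R(\xi'))$ as $\xi\to0$. Take $U=\{\xi'=0\}^\perp$. Then $\xi'$ is a coordinate system on $U$ and $(\Pi\xi)'=\xi'$, which completes the proof.
\end{proof}

\subsection{Sufficiency and the explicit local limit}

In this subsection we assume condition (c) of Theorem \ref{thm:stability}.

\begin{lemma}\label{lem:structure}
The set $\Omega(\phi)$ is a finite disjoint union of cosets of subtori. Let $\xi_0\in\Omega(\phi)$ have data $\alpha,U,P$, with $E$ an exponent of $P$ written in diagonal form, and put $W=U^\perp$. Then the coset through $\xi_0$ is the image of $\xi_0+W$, and
\begin{equation}\label{eq:character}
\hat\phi(\xi_0+\eta)=\hat\phi(\xi_0)e^{i\alpha\cdot\eta},\qquad\eta\in W.
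\end{equation}
For each $\zeta$ in this coset, all monomials of $\Phi_\zeta(\xi):=i\alpha\cdot\xi-\Gamma_\zeta(\xi)$, $\xi\in U$, have weight at least $1$, and the part $P_\zeta$ of weight $1$ is positive homogeneous.
\end{lemma}
\begin{proof}
The identity \eqref{eq:character} holds for small $\eta$, and so for all $\eta\in W$ by analyticity. The closure of the image of $\xi_0+W$ is then a coset of a subtorus contained in $\Omega(\phi)$. Since $\Omega(\phi)$ coincides with $\xi_0+W$ near $\xi_0$, this subtorus has tangent space $W$. Let $\zeta$ lie on the coset and have data $U',P'$. Then $U'^\perp\supseteq W$, so $\xi_0$ lies on the coset attached to $\zeta$, and by symmetry $U'=U$. Each coset is therefore open in $\Omega(\phi)$, and by compactness there are finitely many.

If $\zeta=\xi_0+\eta$ with $\eta\in W$ small, then
\[
\Phi_\zeta(\xi)=i\alpha\cdot(\xi+\eta)-\Gamma_{\xi_0}(\xi+\eta)=O(R(\xi)).
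\]
So $t\Phi_\zeta(t^{-E}\xi)$ is bounded as $t\to\infty$, and the Taylor coefficients of weight less than $1$ vanish. They are analytic in $\eta\in W$, so they vanish on the whole coset. By \eqref{eq:monomial}, $\Re\Phi_\zeta\lesssim R$ near $0$ for each $\zeta$. Exchanging $\xi_0$ and $\zeta$ gives $\Re\Phi_{\xi_0}\lesssim\Re P'$. Consequently,
\[
R\lesssim\Re\Phi_{\xi_0}\lesssim\Re P'\lesssim\Re\Phi_\zeta
\]
near $0$ in $U$. By scaling, $\Re P_\zeta\gtrsim R$.
\end{proof}

\begin{proposition}\label{prop:sufficiency}
Under condition (c), $\phi$ is stable and all conclusions of Theorem \ref{thm:stableLLT} hold.
\end{proposition}
\begin{proof}
Fix a coset $\Omega_q$, use the notation of Lemma \ref{lem:structure}, and extend $E=E_q$ by zero on $W$. By Taylor's formula, $\Phi_\zeta-P_\zeta$ is a finite sum of terms $\xi^\beta c_\beta(\xi,\zeta)$, with $c_\beta$ smooth and $\xi^\beta$ of weight at least $1+\delta$ for some $\delta>0$. By compactness of $\Omega_q$, there is $c>0$ such that, for all $\zeta$, $\Re P_\zeta\geq cR$ on $U$ and $cR\leq\Re\Phi_\zeta\leq R/c$ on a fixed neighborhood of $0$. Choose $\chi\in C_c^\infty(U)$ supported in this neighborhood and equal to $1$ near $0$. We take the supports so small that the tubes $(\zeta,\xi)\mapsto\zeta+\xi$ around the different cosets are embedded and disjoint.

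With $y=x-n\alpha$, the tube around $\Omega_q$ contributes
\[
\int_{\Omega_q}\hat\phi(\zeta)^ne^{-ix\cdot\zeta}\frac1{(2\pi)^{\dim U}}\int_U\chi(\xi)e^{-n\Phi_\zeta(\xi)}e^{-iy\cdot\xi}\,d\xi\,d\zeta
\]
to $\phi^{(n)}(x)$. For $\zeta=\xi_0+\eta$, \eqref{eq:character} gives $\hat\phi(\zeta)^ne^{-ix\cdot\zeta}=\hat\phi(\xi_0)^ne^{-ix\cdot\xi_0}e^{-iy\cdot\eta}$. In particular, $e^{-iy\cdot\eta}$ is well defined on the subtorus. Subtract the $q$th term of \eqref{eq:stableLLT} and replace $\xi$ by $n^{-E}\xi$. The modulus of the difference is a constant times
\begin{equation}\label{eq:difference}
n^{-\mu_q}\Big|\int_{\Omega_q}\int_Ub_n(\xi,\zeta)e^{-i(n^{-E^*}y)\cdot(\xi+\eta)}\,d\xi\,d\zeta\Big|,
\end{equation}
where, with $D_n=n\Phi_\zeta(n^{-E}\xi)-P_\zeta(\xi)$,
\[
b_n=-\chi(n^{-E}\xi)D_n\int_0^1e^{-P_\zeta-sD_n}\,ds-\big(1-\chi(n^{-E}\xi)\big)e^{-P_\zeta}.
\]
On the support of the first term, $\Re(P_\zeta+sD_n)\geq cR$, and each derivative of $D_n$ in $(\xi,\zeta)$ is at most $n^{-\delta}$ times a polynomial in $|\xi|$. On the support of the second, $R(\xi)\gtrsim n$. So $b_n$ and each of its derivatives have $L^1$ norm $O(n^{-\delta})$. Integration by parts in $\xi$ and $\eta$ bounds \eqref{eq:difference} by
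\[
C_Nn^{-\delta-\mu_q}(1+|n^{-E^*}y|)^{-N}.
\]
The same argument with $e^{-P_\zeta}$ in place of $b_n$ bounds the main term by $C_N\mathcal E_N$.

The rest of the inversion integral has a smooth amplitude supported where $|\hat\phi|\leq\rho<1$. It is $O(n^N\rho^n(1+|x|)^{-N})$, which is $O(n^{-\delta}\mathcal E_N)$ because $1+|n^{-E^*}y|\lesssim n(1+|x|)$. This proves both pointwise estimates.

Since $\|n^{-E_q^*}\|\lesssim1$, comparison with an integral gives $\sum_x\mathcal E_{d+1}(n,x)\lesssim1$. So $\phi$ is stable. With $\mu=\min_q\mu_q$, interpolation gives $\|\phi^{(n)}\|_p\lesssim n^{-\mu(1-1/p)}$. By Plancherel's identity and $\Re\Phi_\zeta\lesssim R$, we have $\|\phi^{(n)}\|_2^2\gtrsim n^{-\mu}$. The matching lower bound follows from $\|\phi^{(n)}\|_2^2\leq\|\phi^{(n)}\|_p\|\phi^{(n)}\|_{p'}$, where $1/p+1/p'=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:stability} and \ref{thm:stableLLT}]
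Propositions \ref{prop:necessity} and \ref{prop:sufficiency} give the equivalence of (a) and (c), together with Theorem \ref{thm:stableLLT}. By Theorem \ref{thm:norms}, $\|\phi^{(n)}\|_1\asymp n^{-\mu(1)}(\log n)^{\nu(1)}$ with $\nu(1)\in\N$. Such a sequence is either bounded or $\gtrsim\log n$. Hence (a) and (b) are equivalent.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Logarithmic scaling and the slowest instability}

Let $\phi$ be given by \eqref{eq:example}, so that $\Omega(\phi)=\{0\}$. For the weights $(1/4,1/4)$ we have $Q=\eta^2\zeta^2/64$, whose zero set is not a subspace. By Lemma \ref{lem:rigidity} and Theorem \ref{thm:stability}, $\|\phi^{(n)}\|_1\gtrsim\log n$.

Up to a negligible error, we may insert a smooth cutoff supported in $(-1,1)^2$ in the inversion integral. Let $\psi_0\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$ and put $\psi(X)=\psi_0(X)-\psi_0(2X)$. Decompose the integral using $\psi(\eta/r)$ for $r=1,\frac12,\dots,2^{1-J}$ and $\psi_0(\eta/r)$ for $r=2^{-J}\asymp n^{-1/3}$. In each piece put $\eta=rX$ and $\zeta=Y/(r\sqrt n)$. Then
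\[
-n\log\hat\phi=c_1X^2Y^2+c_2nr^6X^6+c_3n^{-2}r^{-6}Y^6,
\]
where the $c_i$ are smooth positive functions of $(\eta,\zeta)$ and $c_1(0)=1/64$. The piece therefore equals
\[
n^{-1/2}K_{r,n}\big(rx,\,y/(r\sqrt n)\big),
\]
where every Schwartz seminorm of $K_{r,n}$ is $O(e^{-cnr^6})$. Each piece has $\ell^1$ norm $O(1)$, so $\|\phi^{(n)}\|_1\asymp\log n$.

Summing geometric series shows that $\sqrt n\,\phi^{(n)}(x,y)$ differs by $O(1)$ from the sum of $K_{r,n}(0,0)$ over those $r$ with $r\leq n^{-1/6}$, $r|x|\leq1$ and $|y|\leq r\sqrt n$. When $nr^6\to0$ and $n^2r^6\to\infty$,
\[
K_{r,n}(0,0)\to\frac1{4\pi^2}\iint\psi(X)e^{-X^2Y^2/64}\,dY\,dX=4\pi^{-3/2}\log2.
\]
Counting these $r$ gives \eqref{eq:exampleLLT}, and hence $\|\phi^{(n)}\|_\infty\asymp n^{-1/2}\log n$.

\subsection{A circle of maxima}

Let $\hat\phi(\eta,\zeta)=1-\frac14(2+\cos\zeta)\sin^2(\eta/2)$. Here $\Omega(\phi)=\{\eta=0\}$ is infinite, so Theorem \ref{thm:RSC} does not apply. Condition (c) holds, with $P_\zeta(\eta)=(2+\cos\zeta)\eta^2/16$. Thus $\phi$ is stable and
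\[
\phi^{(n)}(x,y)=\frac1{\pi^{3/2}\sqrt n}\int_{-\pi}^\pi\exp\Big(-\frac{4x^2}{n(2+\cos\zeta)}\Big)\frac{e^{-iy\zeta}\,d\zeta}{\sqrt{2+\cos\zeta}}+o(n^{-1/2})
\]
uniformly on $\Z^2$. The powers do not spread in the $y$-direction, although the support of $\phi$ lies in no line.

\section{Appendix: The proof of Proposition \ref{prop:curves}}

\begin{proof}
\textit{Step 1: Monomial charts.} Regard $G$ as a function of $(\epsilon,\mathbf v)\in(0,1)\times B$, where $\epsilon=1/T$. Each real subanalytic function $f$ in a formula for $G$ is the quotient of the bounded subanalytic functions $f/(1+f^2)$ and $1/(1+f^2)$. Let $f_1,\dots,f_l$ be all these bounded functions. Let $X$ be the closure of their joint graph over a dense open subanalytic set on which they are continuous. Then $X$ is compact and subanalytic of dimension $m+1$.

By the uniformization theorem \cite[Theorem 0.1]{BM88}, $X$ is the image of a compact analytic manifold of dimension $m+1$ under an analytic map. Let $\pi=(\epsilon,\mathbf v)$ denote the first $m+1$ components of that map. Discard the components of the manifold on which the Jacobian of $\pi$ vanishes identically; their image under $\pi$ is null. By resolution of singularities \cite{Hi,BM97}, after a further proper analytic map we may assume the following. Each point is the center of coordinates $y$ in which $\epsilon$, the Jacobian of $\pi$, and each $f_i\not\equiv0$ are monomials times non-vanishing analytic functions.

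Consider such charts centered at points where $\epsilon=0$, and split each into open orthants. After changing signs and absorbing a unit into one coordinate, an orthant is $(0,\delta)^{m+1}$ and $\epsilon=y^\rho$ on it, with $0\neq\rho\in\N^{m+1}$. We take $\delta<1$ as small as Step 2 requires and then choose finitely many charts covering $\{\epsilon=0\}$. By compactness and (D2), the images of their orthants cover almost all of $\{1/T\}\times B$ for each large $T$. On each orthant $\pi$ is a local diffeomorphism, of bounded multiplicity by (D2).

Put $y_i=e^{-z_i}$, $z_*=-\log\delta$ and $L=\log T$. The orthant becomes $O=(z_*,\infty)^{m+1}$, and the level $\epsilon=1/T$ becomes $O_L=O\cap\{\rho\cdot z=L\}$. If the Jacobian of $\pi$ is a unit times $y^c$, then the map $O_L\to B$ has Jacobian $\asymp e^{-\gamma\cdot z}$, where $\gamma_i=c_i+1-\rho_i$. Note that $\gamma_i>0$ if $\rho_i=0$.\\

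\noindent\textit{Step 2: Finitely many terms.} On a dense subset of the orthant, and hence everywhere by continuity, $G\circ\pi$ is a Laurent monomial in $y$ times a polynomial in $z$ with coefficients analytic at $y=0$. Thus
\[
G\circ\pi=\sum_{\beta\in\beta_0+\N^{m+1}}y^\beta Q_\beta(z),
\]
where $\beta_0\in\Z^{m+1}$ and the $Q_\beta$ lie in the space $\mathcal P$ of polynomials of some bounded degree. Their norms $\|Q_\beta\|$ grow at most exponentially in $|\beta|$; we use the supremum norm on $K=[0,1]^{m+1}$.

The module $\C[y]\otimes\mathcal P$ is Noetherian (compare \cite{CM13}). So there is a finite set $\mathcal B$ of indices with $Q_\beta\neq0$ such that every $Q_\beta$ is a linear combination of the $Q_{\beta'}$ with $\beta'\in\mathcal B$ and $\beta'\leq\beta$. As $\mathcal B$ has finitely many subsets, the coefficients can be taken $O(\|Q_\beta\|)$. Regrouping,
\begin{equation}\label{eq:finite}
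G\circ\pi=\sum_{\beta\in\mathcal B}e^{-\beta\cdot z}Q_\beta(z)\big(1+r_\beta(y)\big),
\end{equation}
where $r_\beta$ is analytic near $0$ and $r_\beta(0)=0$.

The functions $\zeta\mapsto\sum_{\beta\in\mathcal B}e^{-\beta\cdot\zeta}P_\beta(\zeta)$, $P_\beta\in\mathcal P$, form a finite dimensional space in which the $P_\beta$ are uniquely determined. On $K$, their supremum and $C^1$ norms are both comparable to $\sum\|P_\beta\|$. Each is therefore $\gtrsim\sum\|P_\beta\|$ in modulus on a subset of $K$ of measure $\gtrsim1$. Apply this to $P_\beta=e^{-\beta\cdot z}Q_\beta(z+\cdot)$ and take $\delta$ small enough to absorb the $r_\beta$. We obtain $c_0>0$ such that, for all $z\in O$,
\begin{equation}\label{eq:nocancel}
\Big|\Big\{\zeta\in K:|G\circ\pi(z+\zeta)|\geq c_0\sum_{\beta\in\mathcal B}e^{-\beta\cdot z}\|Q_\beta(z+\cdot)\|\Big\}\Big|\geq c_0.
\end{equation}
Since $G$ is bounded, so is each $e^{-\beta\cdot z}Q_\beta(z)$, $\beta\in\mathcal B$. Hence $\beta_i\geq0$, and $Q_\beta$ does not depend on $z_i$ if $\beta_i=0$. Nothing so far depends on $p$.\\

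\noindent\textit{Step 3: The upper bound.} Fix an orthant and $\beta\in\mathcal B$. Put
\[
\theta=\beta+\gamma/p,\qquad a=\min_{\rho_i>0}\theta_i/\rho_i,\qquad J=\{i:\rho_i>0,\ \theta_i=a\rho_i\},
\]
and let $j$ be the degree of $Q_\beta$ in the variables $z_J=(z_i)_{i\in J}$. On $O_L$,
\[
\theta\cdot z=aL+\sum_{i\notin J}(\theta_i-a\rho_i)z_i.
\]
Each coefficient in this sum is positive, except when $p=\infty$ and $\rho_i=\beta_i=0$; in that case it is zero and $Q_\beta$ does not depend on $z_i$. When the other variables are fixed, $z_J$ ranges over a simplex of dimension $|J|-1$ and size $O(L)$. Therefore
\begin{equation}\label{eq:scale}
\|e^{-\theta\cdot z}Q_\beta\|_{L^p(O_L)}\lesssim T^{-a}(\log T)^{j+(|J|-1)/p}.
\end{equation}
Let $w_0$ be the eventually largest of the finitely many right hand sides. There is at least one, because $G(T,\cdot)\not\equiv0$. The exponents of $w_0$ have the stated form, and item i) follows from \eqref{eq:finite} by a change of variables.\\

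\noindent\textit{Step 4: The curves.} Take an orthant and a $\beta$ for which the right side of \eqref{eq:scale} is $w_0$. Let
\[
\Lambda=\{\lambda\in[0,\infty)^{m+1}:\rho\cdot\lambda=1,\ \lambda_i=0\text{ for }i\notin J\}
\]
and let $K'=\zeta_0+K$ be a translate of $K$ contained in $O$. For $\omega=(\lambda,\zeta)$, uniformly distributed on $\Lambda\times K'$, and for large $T$, define
\[
z_\omega=(L-\rho\cdot\zeta)\lambda+\zeta\in O_L,\qquad(1/T,\mathbf v_\omega(T))=\pi(z_\omega),\qquad m_\omega(T)=T^{-\beta\cdot\lambda}L^j.
\]
These functions are definable. Since $\theta\cdot\lambda=a$,
\begin{equation}\label{eq:m}
m_\omega(T)^{-1}\asymp T^aL^{-j}e^{-\gamma\cdot z_\omega/p}.
\end{equation}
For $p=\infty$ this proves item ii). Let $p<\infty$. For fixed $\lambda$ and a fixed value of $\rho\cdot\zeta$, the map $\zeta\mapsto z_\omega$ is a translation. For fixed values of $z_\omega$ and $\rho\cdot\zeta$, the possible $\lambda$ form a set of diameter $O(1/L)$. So the distribution of $z_\omega$ has density $O(L^{1-|J|})$ on $O_L$. By \eqref{eq:m} and the bounded multiplicity of $\pi$,
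\[
\int\Big(\frac{h(\mathbf v_\omega(T))}{m_\omega(T)}\Big)^pd\omega\lesssim w_0(T)^{-p}\int_{O_L}h(\mathbf v(z))^pe^{-\gamma\cdot z}\,dz\lesssim w_0(T)^{-p}\|h\|_p^p.
\]
Item ii) follows from H\"older's inequality.

Finally, as $s\to\infty$, $s^{-j}Q_\beta(s\lambda+\zeta)$ tends to the part of $Q_\beta$ of degree $j$ in $z_J$, evaluated at $z_J=\lambda_J$ and $z_i=\zeta_i$ for $i\notin J$. By homogeneity in $z_J$, this is a non-zero polynomial in $\zeta$ for almost every $\lambda\in\Lambda$. Fix such a $\lambda$. By \eqref{eq:nocancel}, there is $c_\lambda>0$ such that, for each large integer $s$,
\[
|G\circ\pi(s\lambda+\zeta)|\geq c_\lambda e^{-s\beta\cdot\lambda}s^j
\]
on a subset of $K'$ of measure at least $c_0$. The set of $\zeta$ for which this happens for infinitely many $s$ also has measure at least $c_0$. For these $\zeta$, taking $L=s+\rho\cdot\zeta$ shows that
\[
\limsup_{T\to\infty}|G(T,\mathbf v_\omega(T))|/m_\omega(T)>0.
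\]
By (D1) this upper limit is a limit, and item iii) is proved.
\end{proof}

\end{document}
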